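# A short proof of the annealed limit for a disordered mean-field model, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erny proved that a mean-field jump process with i.i.d. random weights converges to a diffusion with a Gaussian random drift, at rate $\ln N/\sqrt N$ for the finite-dimensional distributions. We give a short, elementary proof. It uses no strong approximation, no stochastic flow and no regularity of the limit semigroup. It also gives the optimal rate $1/\sqrt N$ under weaker assumptions.

## 1. The result

Let $b:\mathbb R\to\mathbb R$ and $f:\mathbb R\to[0,\infty)$, and let $U_1,U_2,\dots$ be i.i.d. centered variables with variance $\sigma^2$. Consider

$$dX^N_t=b(X^N_t)\,dt+\sum_{j=1}^N\frac{U_j}{\sqrt N}\int_{\mathbb R_+}1_{\{z\le f(X^N_{t-})\}}\,\pi_j(dt,dz),\tag{1}$$

$$d\bar X_t=\big(b(\bar X_t)+Wf(\bar X_t)\big)\,dt+\sigma\sqrt{f(\bar X_t)}\,dB_t.\tag{2}$$

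The $\pi_j$ are Poisson measures of intensity $dt\,dz$, $B$ is a standard Brownian motion, and $W\sim\mathcal N(0,\sigma^2)$. These objects, the $U_j$ and the initial values are independent. We assume:

* **(H1)** $b$, $f$ and $\sqrt f$ are $C^3$, with bounded derivatives of orders $1,2,3$.
* **(H2)** $\mathbb E U_1^4<\infty$.
* **(H3)** $X_0^N$ and $\bar X_0$ are integrable.

Let $d_N$ be the Kantorovich–Rubinstein distance between the initial laws, that is, the supremum of $|\mathbb EH(X^N_0)-\mathbb EH(\bar X_0)|$ over 1-Lipschitz $H$. For $g\in C_b^3(\mathbb R)$ put

$$\|g\|=\sum_{i=0}^3\frac{\|g^{(i)}\|_\infty}{i!}.$$

**Theorem.** *Assume (H1)–(H3).*

*(a) For every $T>0$ there is a constant $C$, depending only on $T$, $b$, $f$ and the law of $U_1$, such that for all $N,k\ge1$, all $t_1,\dots,t_k\in[0,T]$ and all $g_1,\dots,g_k\in C^3_b(\mathbb R)$,*

$$\Big|\mathbb E\prod_{i=1}^k g_i(X^N_{t_i})-\mathbb E\prod_{i=1}^k g_i(\bar X_{t_i})\Big|\le C\Big(d_N+\frac{1+\mathbb E|\bar X_0|}{\sqrt N}\Big)\prod_{i=1}^k\|g_i\|.$$

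*(b) If $d_N\to0$, then $X^N$ converges to $\bar X$ in distribution in $D(\mathbb R_+,\mathbb R)$.*

### Previous results

The best previous result is the main theorem of Erny [2]. It gives (b), and (a) with the bound $C_{T,k,g_1,\dots,g_k}(d_N+\ln N/\sqrt N)$ for $N\ge N_T$. It assumes (H1) with four derivatives, an exponential moment for $U_1$, uniformly bounded sixth moments for $X_0^N$, and $d_N\to0$. Our theorem contains it, with $N_T=3$. I know of no other proof of that result.

Earlier, Pfaffelhuber, Rotter and Stiefel [9] proved convergence without a rate for Hawkes processes with weights $\pm1$, bounded $f$ and general kernels. Erny, Löcherbach and Loukianova [3] obtained the rate $N^{-1/2}$ when the weights are resampled at each jump, so that there is no environment.

### What is new

The main contribution is the simpler proof. The steps of [2] are replaced as follows.

| In [2] | Here |
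|---|---|
| Komlós–Major–Tusnády coupling [6] and its tail estimates | One Taylor expansion in Stein's equation |
| Kunita's theorem on $C^3$ flows and moments of three flow derivatives | The chain rule for one coin-tossing step |
| A Trotter–Kato formula from [3] and two inductions on $k$ | One scalar recursion |
| Annealed moments up to order six and a fourth-order increment estimate | One $L^2$ bound in a fixed environment |

The central point is that a single comparison estimate, Proposition 3, controls three errors: replacing jumps by Brownian noise, changing the environment, and changing the starting point. Besides weakening the hypotheses, this proof removes the logarithm and makes $C$ independent of $k$. Section 6 shows that the rate is optimal.

Several ideas are borrowed. Conditioning on the environment and expanding the generator follow [2, 3]. The intermediate diffusion, with $W$ replaced by $N^{-1/2}\sum U_j$, appears in [9]. Step-by-step replacement is the Lindeberg–Trotter method [7, 11]. One-step derivative bounds for Euler operators appear, at lower order, in [8]. Section 4 uses Stein's method [10], with all details included.

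Beyond basic stochastic calculus, we use two textbook facts, and only for part (b).

* **Aldous's criterion** ([1]; [5, Theorem VI.4.5]). A family of adapted càdlàg processes $Z$ is tight in $D(\mathbb R_+,\mathbb R)$ if the following hold for each $T$, uniformly over the family. First, $\sup_{t\le T}|Z_t|$ is bounded in $L^2$. Second, $Z_{\tau'}-Z_\tau\to0$ in $L^2$ as $h\to0$, uniformly over stopping times $\tau\le\tau'\le(\tau+h)\wedge T$.
* Tightness and convergence of the finite-dimensional distributions imply convergence in $D(\mathbb R_+,\mathbb R)$ [4, Theorem 3.7.8].

**Conventions.** Fix $T$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $T,b,f$ and the law of $U_1$. Let $\mathcal G=\{g\in C_b^3:\|g\|\le1\}$. This set contains the constant $1$ and, by Leibniz's rule, is closed under products. By homogeneity we take $g_i\in\mathcal G$ in (a), and we write $G(Z)=\prod_i g_i(Z_{t_i})$. Thus $|G|\le1$.

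## 2. Freezing the environment

For deterministic $x\in\mathbb R$ and $\xi\in\mathbb R^N$, let $X^{x,\xi}$ solve (1), started at $x$, with $\xi_j$ in place of $U_j/\sqrt N$. Let $Y^{x,w}$ solve (2), started at $x$, with a number $w$ in place of $W$. We call these the *frozen processes*. By independence, the laws of $X^N$ and $\bar X$ are mixtures of their laws. Their generators are

$$A_\xi g=bg'+f\sum_j\big(g(\cdot+\xi_j)-g\big),\qquad L_wg=(b+wf)g'+\tfrac12\sigma^2fg''.$$

Put

$$S=\sum_j\xi_j,\qquad V=\sum_j\xi_j^2,\qquad \delta=|V-\sigma^2|+\sum_j|\xi_j|^3 .$$

For $g\in\mathcal G$, Taylor's formula gives

$$|A_\xi g-L_Sg|\le\delta f,\qquad |L_{w'}g-L_wg|\le|w'-w|\,f.\tag{3}$$

Every frozen process $Z$ can be written as

$$Z_t=x+\int_0^t(b+sf)(Z_r)\,dr+M_t,\qquad \langle M\rangle_t=v\int_0^tf(Z_r)\,dr,\tag{4}$$

where $M$ is a locally square-integrable martingale. Here $(s,v)=(S,V)$ for $X^{x,\xi}$, and $(s,v)=(w,\sigma^2)$ for $Y^{x,w}$.

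**Lemma 1.** *Let $m(Z)=\big\|1+\sup_{t\le T}|Z_t|\big\|_{L^2}$. For $h\le1$ and stopping times $\tau\le\tau'\le(\tau+h)\wedge T$,*

$$m(Z)\le(1+|x|+v)\,e^{C(1+|s|)},\qquad \|Z_{\tau'}-Z_\tau\|_{L^2}\le C(1+|s|+v)\,m(Z)\sqrt h .$$

*Proof.* Stop $Z$ when it leaves $[-R,R]$. The stopped process is bounded, since its jumps are. For this process, let $u(t)=\|1+\sup_{r\le t}|Z_r|\|_{L^2}$ and $I(t)=\int_0^tu$. Since $b$ and $f$ grow at most linearly, the inequalities of Minkowski and Doob applied to (4) give

$$u(t)\le1+|x|+C(1+|s|)I(t)+2\sqrt{CvI(t)}\le 1+|x|+v+C(2+|s|)I(t).$$

Apply Gronwall's lemma and let $R\to\infty$ to get the first bound.

Between $\tau$ and $\tau'$, the drift in (4) has $L^2$ norm at most $C(1+|s|)m(Z)h$, and the martingale has $L^2$ norm at most $(Cv\,m(Z)h)^{1/2}$. Since $m(Z)\ge1$, the second bound follows. ∎

The frozen processes are well defined. The equation for $Y^{x,w}$ has Lipschitz coefficients. The process $X^{x,\xi}$ is constructed jump by jump until it leaves $[-R,R]$, and the proof above rules out explosion.

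## 3. The comparison estimate

Fix $w$, and put $K=1+|w|$, $\beta=b+wf$ and $a=\sigma\sqrt f$. One coin-tossing step of length $h$ is the operator

$$Qg=\tfrac12\big(g\circ\theta_++g\circ\theta_-\big),\qquad\theta_\pm(x)=x+h\beta(x)\pm\sqrt h\,a(x).$$

We take $h$ so small that $Kh\le1$ and $3\sqrt h\,\|a'\|_\infty\le1$.

In this section, constants $c$ may also depend on $w$ and on the frozen processes being compared, but not on $h$ or on the test functions. They disappear when $h\to0$.

**Lemma 2.** *For $g\in\mathcal G$ and $x\in\mathbb R$,*

$$\|Qg\|\le e^{CKh},\qquad |Qg(x)-g(x)-hL_wg(x)|\le c\,h^{3/2}(1+x^2).$$

*Proof.* The derivatives of orders $1,2,3$ are $O(1)$ for $a$ and $O(K)$ for $\beta$. So the chain rule gives, uniformly on $\mathbb R$,

$$\begin{aligned}
(g\circ\theta_\pm)'&=(1\pm\sqrt h\,a')\,g'(\theta_\pm)+O(Kh),\\
(g\circ\theta_\pm)''&=(1\pm2\sqrt h\,a')\,g''(\theta_\pm)\pm\sqrt h\,a''g'(\theta_\pm)+O(Kh),\\
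(g\circ\theta_\pm)'''&=(1\pm3\sqrt h\,a')\,g'''(\theta_\pm)\pm3\sqrt h\,a''g''(\theta_\pm)\pm\sqrt h\,a'''g'(\theta_\pm)+O(Kh).
\end{aligned}$$

Average over the two signs. The first term of line $i$ becomes a convex combination of two values of $g^{(i)}$. Each other explicit term becomes a constant multiple of

$$\sqrt h\,a^{(q)}\big(g^{(l)}(\theta_+)-g^{(l)}(\theta_-)\big),\qquad q\in\{2,3\},\quad l\in\{1,2\}.$$

Since $\theta_+-\theta_-=2\sqrt h\,a$, this is $O(h\,|aa^{(q)}|)$. Differentiating $a^2=\sigma^2f$ shows that

$$aa''=\tfrac12\sigma^2f''-(a')^2\qquad\text{and}\qquad aa'''=\tfrac12\sigma^2f'''-3a'a''$$

are bounded. Hence $\|(Qg)^{(i)}\|_\infty\le\|g^{(i)}\|_\infty+CKh$ for $i=1,2,3$, and trivially for $i=0$. Therefore $\|Qg\|\le1+CKh\le e^{CKh}$.

For the second bound, expand first at $z=x+h\beta(x)$ and then at $x$:

$$\begin{aligned}Qg(x)&=g(z)+\tfrac12ha^2g''(z)+O(h^{3/2}a^3)\\&=g(x)+hL_wg(x)+O\big(h^2\beta^2+h^2a^2|\beta|+h^{3/2}a^3\big).\end{aligned}$$

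Here $a$ and $\beta$ are evaluated at $x$. Both $a^2$ and $\beta$ grow at most linearly, which gives the claim. ∎

**Proposition 3.** *Let $Z$ be a frozen process started at $x$, whose generator $A$ satisfies $|Ag-L_wg|\le\varepsilon f$ for all $g\in\mathcal G$. Then, for every $y$,*

$$|\mathbb EG(Z)-\mathbb EG(Y^{y,w})|\le Ce^{C|w|}\big(|x-y|+\varepsilon\,m(Z)\big).$$

*Proof.* Write $Y=Y^{y,w}$ and $L=L_w$, and let $h=T/n$ with $n$ large.

*One step.* Let $g\in\mathcal G$ and $t\le T-h$. By Itô's formula and Lemma 1, $g(Z_t)-\int_0^tAg(Z_r)\,dr$ is a martingale. Thus

$$\begin{aligned}\mathbb E[g(Z_{t+h})\mid\mathcal F_t]-Qg(Z_t)={}&\mathbb E\Big[\int_t^{t+h}\big\{(Ag-Lg)(Z_r)+Lg(Z_r)-Lg(Z_t)\big\}\,dr\,\Big|\,\mathcal F_t\Big]\\&-(Qg-g-hLg)(Z_t).\end{aligned}$$

By hypothesis, $\mathbb E|(Ag-Lg)(Z_r)|\le C\varepsilon\,m(Z)$. The coefficients of $L$ are Lipschitz, and $g',g''$ are bounded and Lipschitz, so

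$$|Lg(Z_r)-Lg(Z_t)|\le c\,(1+|Z_t|)\,|Z_r-Z_t|.$$

This has expectation at most $c\sqrt h$, by Cauchy–Schwarz and Lemma 1. Lemma 2 bounds the last term. Altogether,

$$\mathbb E\big|\mathbb E[g(Z_{t+h})\mid\mathcal F_t]-Qg(Z_t)\big|\le C\varepsilon\,m(Z)\,h+c\,h^{3/2}.\tag{5}$$

The same bound holds for $Y$, with $\varepsilon=0$.

*Recursion.* For $0\le j\le n$, let

$$\Delta_j=\sup_{\phi_0,\dots,\phi_j\in\mathcal G}\Big|\mathbb E\prod_{i=0}^j\phi_i(Z_{ih})-\mathbb E\prod_{i=0}^j\phi_i(Y_{ih})\Big|.$$

Clearly $\Delta_0\le|x-y|$. In a product appearing in $\Delta_{j+1}$, replace the last factor $\phi_{j+1}(Z_{(j+1)h})$ by $Q\phi_{j+1}(Z_{jh})$, and do the same for $Y$. The other factors are known at time $jh$ and bounded by $1$, so (5) bounds the cost of this replacement.

The test function at time $jh$ is now $\phi_j\cdot Q\phi_{j+1}$, which lies in $e^{CKh}\mathcal G$ by Lemma 2. Hence

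$$\Delta_{j+1}\le e^{CKh}\Delta_j+C\varepsilon\,m(Z)\,h+c\,h^{3/2},$$

and so

$$\Delta_n\le e^{CKT}\big(|x-y|+CT\varepsilon\,m(Z)+cT\sqrt h\big).$$

*Conclusion.* Round each $t_i$ up to a multiple of $h$. Since $\mathcal G$ contains $1$ and is closed under products, the rounded version of $G$ is one of the products appearing in $\Delta_n$. Let $n\to\infty$, using right-continuity of the paths and bounded convergence. ∎

Put $F(x,w)=\mathbb EG(Y^{x,w})$. Apply Proposition 3 with $Z=X^{x,\xi}$, then $Z=Y^{x,w+u}$, then $Z=Y^{x,w}$. With (3) and Lemma 1, this gives

$$|\mathbb EG(X^{x,\xi})-F(x,S)|\le C(1+|x|)\,e^{C|S|}\,\delta,\tag{6}$$

$$|F(x,w+u)-F(x,w)|\le C(1+|x|)\,e^{C|w|}\,|u|\qquad(|u|\le1),\tag{7}$$

$$|F(x,w)-F(y,w)|\le Ce^{C|w|}\,|x-y|.\tag{8}$$

For (6) we may assume $\delta\le1$, because the left side is at most $2$. Then $V\le\sigma^2+1$, so the term $v=V$ in Lemma 1 is absorbed in $C$.

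## 4. Averaging over the environment

In this section we take the random, truncated weights

$$\xi_j=N^{-1/2}\,U_j\,1_{\{|U_j|\le\sqrt N\}}.$$

They are i.i.d. and $|\xi_j|\le1$. For $0\le q\le4$ we have $\mathbb E[|U_1|^q;|U_1|>\sqrt N]\le N^{(q-4)/2}\,\mathbb EU_1^4$. Hence

$$N|\mathbb E\xi_1|+|N\mathbb E\xi_1^2-\sigma^2|\le \frac CN,\qquad\mathbb E|\xi_1|^q\le CN^{-q/2}\quad(1\le q\le4).\tag{9}$$

For real $\lambda$, it follows that

$$\mathbb Ee^{\lambda\xi_1}\le1+\lambda\mathbb E\xi_1+\lambda^2e^{|\lambda|}\mathbb E\xi_1^2\le1+C_\lambda/N.$$

Put $S'=S-\xi_1$. By independence and $e^{|z|}\le e^z+e^{-z}$, we get, uniformly in $N$,

$$\mathbb Ee^{\lambda|S|}+\mathbb Ee^{\lambda|S'|}\le C_\lambda.\tag{10}$$

Independence, (9) and $\xi_1^6\le\xi_1^4$ also give

$$\tfrac12\,\mathbb E\delta^2\le N\mathbb E\xi_1^4+(N\mathbb E\xi_1^2-\sigma^2)^2+N\mathbb E\xi_1^6+(N\mathbb E|\xi_1|^3)^2\le \frac CN.\tag{11}$$

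**Lemma 4.** *For every $x$, $\;|\mathbb EF(x,S)-\mathbb EF(x,W)|\le C(1+|x|)/\sqrt N$.*

*Proof.* If $\sigma=0$, then $S=W=0$. Otherwise, let $p$ be the density of $W$, and put

$$\Phi(w)=\frac{F(x,w)-\mathbb EF(x,W)}{1+|x|},\qquad \psi(w)=\frac1{\sigma^2p(w)}\int_{-\infty}^w\Phi p=\frac{-1}{\sigma^2p(w)}\int_w^\infty\Phi p .$$

Then $|\Phi|\le2$, and $\psi$ solves Stein's equation

$$\sigma^2\psi'(w)=w\psi(w)+\Phi(w).$$

When $u$ and $w$ have the same sign, $p(w+u)/p(w)\le e^{-u^2/(2\sigma^2)}$. Using the first integral for $w\le0$ and the second for $w\ge0$, we get $|\psi|\le C$. The equation then gives $|\psi'(w)|\le C(1+|w|)$. Using the equation once more, together with (7),

$$|\psi'(w+u)-\psi'(w)|\le Ce^{C|w|}|u|\qquad(|u|\le1).$$

Now expand around $S'$, which is independent of $\xi_1$. By symmetry and (10),

$$\begin{aligned}
\mathbb E[S\psi(S)]&=N\,\mathbb E[\xi_1\psi(S'+\xi_1)]\\&=N\mathbb E\xi_1\,\mathbb E\psi(S')+N\mathbb E\xi_1^2\,\mathbb E\psi'(S')+O(N\mathbb E|\xi_1|^3),\\[2pt]
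\sigma^2\mathbb E\psi'(S)&=\sigma^2\mathbb E\psi'(S')+O(\mathbb E|\xi_1|).
\end{aligned}$$

Subtracting and using (9) gives $\mathbb E\Phi(S)=O(N^{-1/2})$. ∎

## 5. Proof of the theorem

**(a)** Put $H(x)=\mathbb EF(x,W)$, so that $\mathbb EG(\bar X)=\mathbb EH(\bar X_0)$.

The truncation in Section 4 changes some weight with probability at most $N\,\mathbb P(|U_1|>\sqrt N)\le C/N$. So (6) and Lemma 4 give

$$\big|\mathbb E[G(X^N)\mid X_0^N=x]-H(x)\big|\le\frac CN+C(1+|x|)\Big(\mathbb E\big[e^{C|S|}\delta\big]+\frac1{\sqrt N}\Big)\le C\,\frac{1+|x|}{\sqrt N}.$$

The last step is Cauchy–Schwarz with (10) and (11). By (8), $H$ is $C$-Lipschitz. Integrating over $x$ therefore gives

$$|\mathbb EG(X^N)-\mathbb EG(\bar X)|\le C\,\frac{1+\mathbb E|X_0^N|}{\sqrt N}+Cd_N.$$

Since $\mathbb E|X^N_0|\le\mathbb E|\bar X_0|+d_N$, this proves (a).

**(b)** Apply (a) to sines and cosines. The joint characteristic functions converge, and hence so do the finite-dimensional distributions. It remains to prove tightness.

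Fix $\eta>0$. For the original weights $\xi_j=U_j/\sqrt N$,

$$\mathbb E\big[|X_0^N|+|S|+V\big]\le\mathbb E|\bar X_0|+d_N+\sigma+\sigma^2.$$

So there is $R$ such that $\mathbb P(|X_0^N|+|S|+V>R)\le\eta$ for all $N$.

Consider all frozen processes $X^{x,\xi}$, for all $N$, with $|x|+|S|+V\le R$. By Lemma 1, this family satisfies Aldous's criterion. Hence some compact set $\Gamma\subset D(\mathbb R_+,\mathbb R)$ has probability at least $1-\eta$ under each of their laws. Conditioning on $X^N_0$ and the weights gives $\mathbb P(X^N\notin\Gamma)\le2\eta$ for all $N$. ∎

## 6. The rate is optimal

Take $b=0$, $f=1$ and $X_0^N=\bar X_0=0$. Then $X_1^N=N^{-1/2}\sum_jU_jP_j$, where the $P_j$ are independent Poisson variables of mean $1$, independent of the weights. Since $\mathbb EP_1^2=2$ and $\mathbb EP_1^3=5$,

$$\mathbb Ee^{iX_1^N}=\Big(1-\frac{\sigma^2}N-\frac{5i\,\mathbb EU_1^3}{6N^{3/2}}+O(N^{-2})\Big)^N.$$

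Taking imaginary parts,

$$\mathbb E\sin X_1^N=-\frac{5e^{-\sigma^2}\,\mathbb EU_1^3}{6\sqrt N}+O(N^{-1}).$$

On the other hand, $\bar X_1=W+\sigma B_1$ is symmetric, so $\mathbb E\sin\bar X_1=0$. Whenever $\mathbb EU_1^3\ne0$, the error is therefore of exact order $N^{-1/2}$, even for bounded weights.
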